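# A short proof of the limit theorems for the capacity of the range of random walks on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Mrazović, Sandrić and Šebek on the capacity of the range of a random walk on a finitely generated group. These are the strong law, with positive limit exactly in growth degree $d\ge5$, and the nondegenerate central limit theorem for $d\ge6$. The proof adds points to the range one at a time and uses one inequality for the resulting increments of capacity. The geometry of the group enters only through return probabilities, so the proof applies to arbitrary symmetric step distributions.

## 1. Introduction

Let $p$ be a symmetric probability measure on a countable group $\Gamma$, with support generating $\Gamma$. Let $(X_k)_{k\in\mathbb Z}$ be independent with law $p$. Define $(S_k)_{k\in\mathbb Z}$ by $S_0=e$ and $S_k=S_{k-1}X_k$, and let $p_n$ be the law of $S_n$. We write $\mathbf P_x$ for the law of the walk started at $x$. For finite $A\subset\Gamma$ put
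$$q_A(x)=\mathbf P_x(S_k\notin A\text{ for all }k\ge1),\qquad \operatorname{Cap}(A)=\sum_{x\in A}q_A(x).$$
We study $C_n=\operatorname{Cap}\{S_0,\dots,S_n\}$.

A finitely generated group has *growth degree* $d\in\{0,1,2,\dots\}$ if its balls of radius $r$ have cardinality of order $r^d$. Otherwise its growth is superpolynomial, and we set $d=\infty$.

**Theorem A** (Mrazović–Sandrić–Šebek [MSS, Theorems 1.1 and 1.2]). *Let $p$ be uniform on a finite symmetric generating set of a group of growth degree $d\le\infty$.*

1. *$C_n/n$ converges almost surely to a constant $\mu\ge 0$, and $\mu=0$ if and only if $d\le4$.*
2. *If $d\ge6$, then $(C_n-\mathbf EC_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$ for some $\sigma>0$.*

We prove the following more general statement.

**Theorem B.** *Let $p$ be any symmetric probability measure whose support generates the countable group $\Gamma$.*

* **(a)** *$C_n/n$ converges almost surely and in $L^1$ to a constant $\mu\ge0$, and $\mu>0$ if and only if $\sum_n np_n(e)<\infty$.*
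* **(b)** *If $\sum_n np_n(e)<\infty$, then $\liminf_n \operatorname{Var}(C_n)/n>0$.*
* **(c)** *If $\|p_n\|_\infty=O(n^{-\alpha})$ for some $\alpha>5/2$, then $\operatorname{Var}(C_n)/n\to\sigma^2\in(0,\infty)$ and $(C_n-\mathbf EC_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.*

*Theorem B implies Theorem A.* We use the classical return probability estimates [VSC, Chapter VI]. For $d<\infty$ they state that $\|p_n\|_\infty=O(n^{-d/2})$ and $p_{2n}(e)\ge cn^{-d/2}$ for some $c>0$. For $d=\infty$ they state that $\|p_n\|_\infty=O(n^{-\alpha})$ for every $\alpha$. Thus $\sum np_n(e)<\infty$ exactly when $d\ge5$, and (c) applies with $\alpha=3$ when $d\ge6$. ∎

### Previous work

On $\mathbb Z^d$, the strong law is due to Jain and Orey [JO], and the central limit theorem for $d\ge6$ to Asselah, Schapira and Sousi [ASS]. Schapira [S] showed that the normalisation on $\mathbb Z^5$ is $\sqrt{n\log n}$, so (c) fails at $\alpha=5/2$. Cygan, Sandrić and Šebek [CSS] treated symmetric walks on $\mathbb Z^d$ attracted to a $\beta$-stable law with $d/\beta>5/2$, assuming $p(0)>0$.

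The only complete treatment of Theorem A that I know is [MSS]. It proves $\mu=0$ separately in two cases. For $d=3$ it adapts Lawler's non-intersection estimate for three walks. For $d=4$ it uses Gaussian heat kernel bounds, killed Green functions and an elliptic Harnack inequality on a subgroup of $\Gamma\times\Gamma$. One could shorten this part by invoking the intersection theorem of Lyons, Peres and Schramm [LPS], but we do not need that theorem.

The central limit theorems in [ASS], [CSS] and [MSS] all follow one scheme. It consists of higher moment bounds for the interaction of two ranges, dyadic recursions for the second and fourth moments of $C_n$, an approximate subadditivity lemma for the variance, and the Lindeberg–Feller theorem. Positivity of $\sigma$ is proved by deleting double backtracks or holding steps from the walk and analysing the resulting random time change.

### What is new

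The main contribution is the proof, which replaces these arguments as follows.

* **Vanishing of $\mu$** follows in all cases at once from the last-exit formula and the divergence of a single random series (Section 3).
* **Positivity of $\sigma$** follows by comparing two fixed loops, one of which visits a distant point (Section 4).
* **The central limit theorem** and the convergence of $\operatorname{Var}(C_n)/n$ follow from one covariance computation, which reduces both to the $m$-dependent case (Section 5).

Sections 2–5 contain the whole proof of Theorem B. Apart from elementary probability, they use only Birkhoff's ergodic theorem and the following classical result.

> **The $m$-dependent central limit theorem** [HR]. If $T_n$ are the partial sums of a bounded stationary $m$-dependent sequence, then $\operatorname{Var}(T_n)/n$ converges to some $v\in[0,\infty)$, and $(T_n-\mathbf ET_n)/\sqrt n\Rightarrow\mathcal N(0,v)$.

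There are also two by-products which, to my knowledge, are new. First, the walks in [CSS] satisfy $\|p_n\|_\infty\le n^{-d/\beta+o(1)}$ by [LR, Proposition 2.4]. So Theorem B(c) removes the assumption $p(0)>0$, answering a question in the introduction of [CSS]. Second, Section 6 proves the conjecture of [MSS] that $\mathbf EC_n\asymp n/\log n$ when $d=4$. That section is not needed for Theorems A and B.

We write $a\lesssim b$ if $a\le Kb$ for a constant $K$ depending only on the walk and on $\alpha$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

## 2. Adding one point

If the walk is recurrent, then $C_n=0$ and $\sum np_n(e)=\infty$, and there is nothing to prove. From now on the walk is transient, so $\Gamma$ is infinite.

Let $G=\sum_{n\ge0}p_n$ and $G(x,y)=G(x^{-1}y)=G(y,x)$. By symmetry, $\sum_xp_i(x)p_j(x)=p_{i+j}(e)$. Hence
$$\sum_{j\ge0}\mathbf E\,G(S_j)=\|G\|_2^2=\sum_{n\ge0}(n+1)p_n(e).\tag{1}$$
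Thus the condition in (a) and (b) says that $G\in\ell^2(\Gamma)$. Decomposing according to the last visit to a finite set $A$ gives the last-exit formula
$$h_A(x):=\mathbf P_x(S_k\in A\text{ for some }k\ge0)=\sum_{y\in A}G(x,y)\,q_A(y).\tag{2}$$

Capacity is invariant under left translation. Define
$$\Delta(x,A)=\operatorname{Cap}(A\cup\{x\})-\operatorname{Cap}(A),\qquad \kappa=\Delta(x,\varnothing)=1/G(e)>0.$$

**Lemma 1.** *For finite $A$ and all $x,y$, we have $0\le\Delta(x,A)\le1$ and*
$$0\le\Delta(x,A)-\Delta(x,A\cup\{y\})\le2G(x,y).\tag{3}$$
*In particular, capacity is monotone, and*
$$\Delta(x,A)\ge\kappa-2\sum_{y\in A}G(x,y).\tag{4}$$

*Proof.* Let $B=A\cup\{x\}$. By (2) and the symmetry of $G$,
$$\sum_{z\in B}q_B(z)h_A(z)=\sum_{z\in A}q_A(z)h_B(z)=\operatorname{Cap}(A).$$
Subtract this from $\operatorname{Cap}(B)=\sum_{z\in B}q_B(z)$. Since $h_A=1$ on $A$, we get
$$\Delta(x,A)=q_{A\cup\{x\}}(x)\,\bigl(1-h_A(x)\bigr).$$
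Each factor is the probability that the walk from $x$ avoids a set. Adding $y$ to $A$ decreases each factor by an amount between $0$ and $h_{\{y\}}(x)\le G(x,y)$. This proves (3), and iterating (3) from the empty set gives (4). ∎

The product formula in this proof is known; see [AAK, Lemma 10] and [M, Lemma 3.3].

For $k\in\mathbb Z$ and $\ell\ge0$, let
$$\xi_{k,\ell}=\Delta\bigl(S_k,\{S_{k-\ell},\dots,S_{k-1}\}\bigr)\in[0,1]$$
be the capacity that $S_k$ adds to the preceding $\ell$ positions. By translation invariance, $\xi_{k,\ell}$ is a function of $X_{k-\ell+1},\dots,X_k$, and the function does not depend on $k$. By (3), $\xi_{k,\ell}$ decreases to a limit $\xi_{k,\infty}$ as $\ell\to\infty$. Telescoping gives
$$C_n=\sum_{k=0}^n\xi_{k,k}.\tag{5}$$

## 3. The strong law: proof of (a)

**The limit exists.** We use the classical Kesten–Spitzer–Whitman argument for the size of the range. For $k\ge\ell$ we have $\xi_{k,\infty}\le\xi_{k,k}\le\xi_{k,\ell}$. By (5) and the ergodic theorem, almost surely
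$$\mathbf E\xi_{0,\infty}\le\liminf_n C_n/n\le\limsup_n C_n/n\le\mathbf E\xi_{0,\ell}.$$
Letting $\ell\to\infty$ gives $C_n/n\to\mu:=\mathbf E\xi_{0,\infty}$ almost surely. The convergence also holds in $L^1$, since $C_n\le n+1$.

**If $G\in\ell^2$, then $\mu>0$.** Keep only the points $S_0,S_m,S_{2m},\dots$ of the range, and add them one at a time. Monotonicity and (4) give
$$\mathbf EC_n\ge\bigl(\lfloor n/m\rfloor+1\bigr)\Bigl(\kappa-2\sum_{j=1}^n\mathbf E\,G(S_{jm})\Bigr).\tag{6}$$
By (1), we can fix $m$ so large that the last factor is at least $\kappa/2$ for all $n$. Then $\mu\ge\kappa/(2m)$.

**If $G\notin\ell^2$, then $\mu=0$.** Put $W_n=\sum_{j=0}^nG(S_j)$. We sum the last-exit formula along the path, in the spirit of [L, Chapter 3]. With $A=\{S_0,\dots,S_n\}$ and $\Phi(y)=\sum_{j=0}^nG(y,S_j)$, formula (2) gives
$$\sum_{y\in A}q_A(y)\Phi(y)=n+1.$$
Let $M>0$. The points with $\Phi>M$ contribute at most $(n+1)/M$ to $\operatorname{Cap}(A)$ in total. Every other point contributes at most $1$. Moreover, $\Phi(S_i)\ge\sum_{j=i}^nG(S_i,S_j)$, and this sum has the law of $W_{n-i}$. Therefore
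$$\mathbf EC_n\le\frac{n+1}M+\sum_{k=0}^n\mathbf P(W_k\le M).\tag{7}$$
So $\mu\le1/M+\mathbf P(W_\infty\le M)$ for every $M$, and it suffices to show that $W_\infty=\infty$ almost surely.

We use a second moment bound of the kind in [LR, LPS]. Let $g=\sum_{j=0}^np_j$ and $I=\sum_{j=0}^ng(S_j)\le W_\infty$. For every $x$, Cauchy–Schwarz gives
$$\mathbf E\sum_{j=0}^ng(xS_j)=\sum_yg(xy)g(y)\le\|g\|_2^2=\mathbf EI.$$
By the Markov property,
$$\mathbf EI^2\le2\sum_{i=0}^n\mathbf E\Bigl[g(S_i)\sum_{j=i}^ng(S_j)\Bigr]\le2(\mathbf EI)^2.$$
The Paley–Zygmund inequality yields $\mathbf P(W_\infty\ge\|g\|_2^2/2)\ge1/8$. As $n\to\infty$ we have $\|g\|_2\uparrow\|G\|_2=\infty$, so $\mathbf P(W_\infty=\infty)\ge1/8$.

Finally, $p(s)G(x)\le G(sx)\le G(x)/p(s)$ whenever $p(s)>0$. Hence $\sum_jG(X_1\cdots X_j)$ diverges if and only if $\sum_jG(X_2\cdots X_j)$ does. The event $\{W_\infty=\infty\}$ is thus invariant under the shift of the i.i.d. steps, and so has probability $1$. ∎

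## 4. The variance is at least linear: proof of (b)

Assume $G\in\ell^2$, and put
$$H(x)=\sum_{j\ge0}\mathbf E\,G(x,S_j)=\sum_yG(x^{-1}y)G(y).$$
Both $G$ and $H$ tend to $0$ at infinity. (For $H$, approximate $G$ in $\ell^2$ by finitely supported functions and use Cauchy–Schwarz.) So we may fix $s\in\operatorname{supp}p$ and then $x\in\Gamma$ with
$$2G(x,s)+4H(x)\le\kappa/2.$$

Let $w$ be a sequence of steps in $\operatorname{supp}p$ that begins with $s$, leads from $e$ to $x$, and then retraces its path to $e$. Its length $m$ is even. Let $w'=(s,s^{-1},\dots,s,s^{-1})$ have the same length.

For $1\le i\le n/m$, let $\mathbf X_i=(X_{(i-1)m+1},\dots,X_{im})$ be the $i$th block of steps, and let $f_i(v)=\mathbf E[C_n\mid\mathbf X_i=v]$. To compare $f_i(w)$ with $f_i(w')$, translate the path so that this block starts at $e$. Both $w$ and $w'$ are loops, so the rest of the path covers the same set $A\ni e$ in both cases.

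The set $A$ is the union of the ranges of two finite random walks from $e$: the reversed path before the block, and the path after it. Both have step law $p$, so $\mathbf E\sum_{y\in A}G(x,y)\le2H(x)$. With $w'$ the whole range is $A\cup\{s\}$, while with $w$ it contains $A\cup\{s,x\}$. By monotonicity and (4),
$$f_i(w)-f_i(w')\ge\mathbf E\,\Delta(x,A\cup\{s\})\ge\kappa-2G(x,s)-4H(x)\ge\kappa/2.$$
It follows that
$$\operatorname{Var}f_i(\mathbf X_i)\ge c:=\mathbf P(\mathbf X_1=w)\,\mathbf P(\mathbf X_1=w')\,\kappa^2/4>0,$$
where $c$ depends on neither $i$ nor $n$.

The blocks are independent. Hence the variables $f_i(\mathbf X_i)-\mathbf EC_n$ are the projections of $C_n-\mathbf EC_n$ onto mutually orthogonal subspaces of $L^2$, as in Hájek's projection method. Bessel's inequality gives $\operatorname{Var}(C_n)\ge c\lfloor n/m\rfloor$. ∎

## 5. The central limit theorem: proof of (c)

Decreasing $\alpha$ if necessary, assume $5/2<\alpha<3$. The tails $G_b=\sum_{j\ge b}p_j$ of the Green function satisfy
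$$\|G_b\|_\infty\lesssim(1+b)^{1-\alpha},\qquad \|G_b\|_2^2=\sum_{i,j\ge b}p_{i+j}(e)\lesssim(1+b)^{2-\alpha}.\tag{8}$$
The next lemma bounds the fluctuation caused by remembering $\ell$ past positions instead of $\ell-1$.

**Lemma 2.** *For $1\le\ell\le n$, let $Z_{n,\ell}=\sum_{k=\ell}^n(\xi_{k,\ell-1}-\xi_{k,\ell})$. Then $\operatorname{Var}(Z_{n,\ell})\lesssim n\,\ell^{3-2\alpha}$.*

*Proof.* The summand $\delta_k=\xi_{k,\ell-1}-\xi_{k,\ell}$ depends only on the window of steps $X_{k-\ell+1},\dots,X_k$. By (3),
$$0\le\delta_k\le2G(X_{k-\ell+1}\cdots X_k).$$
If $b\ge\ell$, then $\delta_k$ and $\delta_{k+b}$ are independent. If $0\le b<\ell$, their windows overlap in $\ell-b$ steps. The products of the steps in the two windows are then $UY$ and $YV$, where $U,Y,V$ are independent with laws $p_b,p_{\ell-b},p_b$.

By the symmetry of $p_b$, we have $\mathbf E\,G(Uy)=\mathbf E\,G(yV)=G_b(y)$ for every $y$. Conditioning on $Y$ gives
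$$\operatorname{Cov}(\delta_k,\delta_{k+b})\le\mathbf E[\delta_k\delta_{k+b}]\le4\,\mathbf E[G(UY)G(YV)]=4\sum_yp_{\ell-b}(y)G_b(y)^2.$$
By (8), the last sum is at most
$$\begin{cases}\|p_{\ell-b}\|_\infty\|G_b\|_2^2\lesssim\ell^{-\alpha}(1+b)^{2-\alpha}&\text{if }b\le\ell/2,\\[3pt] \|G_b\|_\infty^2\lesssim\ell^{2-2\alpha}&\text{if }b>\ell/2.\end{cases}$$
These bounds sum to $O(\ell^{3-2\alpha})$ over $0\le b<\ell$, and there are at most $n$ values of $k$. ∎

Now truncate the memory in (5) by setting $C_n^L=\sum_{k=0}^n\xi_{k,\min(k,L)}$. Then $C_n^L-C_n=\sum_{L<\ell\le n}Z_{n,\ell}$. Write $\operatorname{sd}$ for standard deviation. Since $\alpha>5/2$, Lemma 2 and the triangle inequality in $L^2$ give
$$\varepsilon_L:=\sup_{n\ge1}\frac{\operatorname{sd}(C_n^L-C_n)}{\sqrt n}\lesssim\sum_{\ell>L}\ell^{3/2-\alpha}\xrightarrow[L\to\infty]{}0.\tag{9}$$

For fixed $L$, the variable $C_n^L$ differs by at most $L+1$ from $\sum_{k=1}^n\xi_{k,L}$, a partial sum of a bounded stationary $L$-dependent sequence. So there is $\sigma_L\in[0,\infty)$ with
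$$\operatorname{sd}(C_n^L)/\sqrt n\to\sigma_L,\qquad (C_n^L-\mathbf EC_n^L)/\sqrt n\Rightarrow\mathcal N(0,\sigma_L^2).$$
By (9), the upper and lower limits of $\operatorname{sd}(C_n)/\sqrt n$ both lie within $\varepsilon_L$ of $\sigma_L$, for every $L$. They therefore equal a common finite value $\sigma$, and $\sigma_L\to\sigma$. Part (b) applies because $\alpha>2$, and gives $\sigma>0$.

Finally, for real $t$, (9) gives
$$\limsup_n\Bigl|\mathbf E\exp\Bigl(it\,\frac{C_n-\mathbf EC_n}{\sqrt n}\Bigr)-\exp\bigl(-\sigma_L^2t^2/2\bigr)\Bigr|\le|t|\,\varepsilon_L.$$
Letting $L\to\infty$ proves (c). This completes the proofs of Theorems B and A. ∎

## 6. A by-product: the order of growth in degree four

Inequalities (6) and (7) also prove the conjecture in the last remark of [MSS, Section 2]. In particular, they settle the case of the discrete Heisenberg group asked about there.

**Proposition C.** *In the setting of Theorem A with $d=4$, we have $\mathbf EC_n\asymp n/\log n$ for $n\ge2$.*

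Let $|x|$ be the word length and $\rho(x)=1+|x|$. In this section only, we use the Gaussian estimates of Hebisch and Saloff-Coste [HS, Theorems 2.1 and 5.1]. For $d=4$ they state that, for some $c>0$:

* $p_n(x)\lesssim n^{-2}\exp(-c|x|^2/n)$ for all $x$;
* the lazy walk, which holds with probability $1/2$, satisfies $\tilde p_n(x)\gtrsim n^{-2}\exp(-|x|^2/(cn))$ for $|x|\le cn$.

The lazy walk has Green function $2G$. Summing the first bound against $\rho^2$, and the second over time, gives
$$\mathbf E\rho(S_j)^2\lesssim j\quad(j\ge1),\qquad G(x)\gtrsim\rho(x)^{-2}.\tag{10}$$

*Proof.* The lower bound is already in [MSS]. It also follows from (6), since $\mathbf E\,G(S_j)=\sum_{i\ge j}p_i(e)\lesssim1/j$: take $m=\lceil K\log n\rceil$ with $K$ large.

For the upper bound, let $k\ge2$ and $T=\sum_{j=1}^kj^{-3/2}\rho(S_j)$. By (10), $\mathbf ET\lesssim\log k$. For $i\le j$, the variable $\rho(S_i^{-1}S_j)$ is independent of $S_i$ and differs from $\rho(S_j)$ by at most $\rho(S_i)$. Hence $\operatorname{Cov}(\rho(S_i),\rho(S_j))\le\mathbf E\rho(S_i)^2\lesssim i$, and
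$$\operatorname{Var}T\lesssim\sum_{1\le i\le j\le k}i^{-1/2}j^{-3/2}\lesssim\log k.$$
By Chebyshev's inequality, $\mathbf P(T>K\log k)\lesssim1/\log k$ for a large constant $K$. On the other hand, Hölder's inequality and (10) give
$$\log k\le\sum_{j=1}^k\frac1j\le T^{2/3}\Bigl(\sum_{j=1}^k\rho(S_j)^{-2}\Bigr)^{1/3}\lesssim T^{2/3}W_k^{1/3}.$$
So $\mathbf P(W_k\le c'\log k)\lesssim1/\log k$ for some $c'>0$. Take $k=\lceil\sqrt n\,\rceil$ and $M=c'\log k$. Since $W_j$ increases with $j$, (7) yields
$$\mathbf EC_n\le\frac{n+1}M+k+(n+1)\,\mathbf P(W_k\le M)\lesssim\frac n{\log n}.\qquad∎$$

## References

[AAK] G. Amir, O. Angel, G. Kozma, *One-dimensional long-range diffusion limited aggregation II: the transient case*, arXiv:1306.4654.

[ASS] A. Asselah, B. Schapira, P. Sousi, *Capacity of the range of random walk on $\mathbb Z^d$*, Trans. Amer. Math. Soc. 370 (2018), 7627–7645.

[CSS] W. Cygan, N. Sandrić, S. Šebek, *CLT for the capacity of the range of stable random walks*, arXiv:1904.05695.

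[HR] W. Hoeffding, H. Robbins, *The central limit theorem for dependent random variables*, Duke Math. J. 15 (1948), 773–780.

[HS] W. Hebisch, L. Saloff-Coste, *Gaussian estimates for Markov chains and random walks on groups*, Ann. Probab. 21 (1993), 673–709.

[JO] N. Jain, S. Orey, *On the range of random walk*, Israel J. Math. 6 (1968), 373–380.

[L] G. F. Lawler, *Intersections of Random Walks*, Birkhäuser, 1991.

[LPS] R. Lyons, Y. Peres, O. Schramm, *Markov chain intersections and the loop-erased walk*, arXiv:math/0107055.

[LR] J.-F. Le Gall, J. Rosen, *The range of stable random walks*, Ann. Probab. 19 (1991), 650–705.

[M] M. Markering, *Capacity of loop-erased random walk*, arXiv:2411.13505.

[MSS] R. Mrazović, N. Sandrić, S. Šebek, *Capacity of the range of random walks on groups*, arXiv:2103.04588.

[S] B. Schapira, *Capacity of the range in dimension 5*, Ann. Probab. 48 (2020), 2988–3040.

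[VSC] N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
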